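\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\title{A short proof of the birational rigidity\\ of a three-dimensional double cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZA}{{\mathbb Z}}
\newcommand{\QA}{{\mathbb Q}}
\newcommand{\CA}{{\mathbb C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cY}{{\cal Y}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eop}{\hfill$\Box$\medskip}

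\begin{document}

\maketitle

\paragraph{Abstract.} We give a short proof of Grinenko's theorem that a
three-dimensional double cone is birationally rigid, under the original
hypotheses. The hardest part of the original proof concerns maximal
singularities at points of the two flopping curves. These curves miss the
ramification divisor, and for this reason inversion of adjunction on a fiber
excludes such points at once. A single count of multiplicities does the rest.

\section{Description of the variety}

We work over $\CA$. Let $Q\subset\PP^4$ be the cone with vertex $O$ over a
smooth quadric surface, and let $R_Q\not\ni O$ be a smooth quartic section of
$Q$. A {\it double cone} is the double cover $\pi:X\to Q$ with branch divisor
$R_Q$. We write $\delta$ for the covering involution, $R$ for the ramification
divisor, and $H$ for the pull-back of the hyperplane class. The singularities
of $X$ are two nodes over $O$. The two pencils of planes in $Q$ pull back to
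pencils $|F_1|$ and $|F_2|$.

\paragraph{Smooth models.}
Each of the two small resolutions of $Q$ is a $\PP^2$-bundle over $\PP^1$,
whose fibers are the planes of one pencil. Base change gives small projective
resolutions $V$ and $U$ of $X$, with fibrations $\pi_V:V\to\PP^1$ and
$\pi_U:U\to\PP^1$ defined by $|F_1|$ and $|F_2|$ respectively. Their roles are
symmetric, so we state everything for $V$, keeping the notation $\pi$,
$\delta$, $R$, $H$, $F_i$. We have
$$
 -K_V\sim H\sim F_1+F_2,\qquad R\sim 2H,\qquad H^3=4,\qquad H^2\cdot F_i=2 .
$$
The exceptional curves $s_1,s_2$ of $V\to X$ are sections of $\pi_V$, and they
are disjoint from $R$. A curve is {\it vertical} if it lies in a fiber of
$\pi_V$, and {\it horizontal} otherwise.

The morphism $\pi:V\to Q$ contracts only $s_1$ and $s_2$. Intersecting with a
general hyperplane through $\pi(P)$, we get
\begin{equation}\label{deg}
 \mult_PC\le H\cdot C
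 \quad\mbox{for every point $P$ and irreducible curve $C\ne s_1,s_2$.}
\end{equation}

\paragraph{Fibers and lines.}
Near a fiber $S=\{t=0\}$, the threefold $V$ has an equation
$w^2=q_0+tq_1+\ldots$, where the $q_i$ are ternary quartic forms. A multiple
component of $\{q_0=0\}$ would meet $\{q_1=0\}$ and produce a singular point
of $V$. Thus every fiber is a double plane with reduced branch quartic. It is
therefore irreducible and normal, and $-K_S\sim H|_S$. A general fiber is a
smooth del Pezzo surface of degree 2.

A {\it line} is a curve that $\pi$ maps isomorphically onto a line in $Q$,
that is, an irreducible curve of $H$-degree 1. The lines through the nodes of
$X$ are those that lie in members of both pencils; in \cite{G} they are called
double vertical. Throughout the paper we make the assumption of \cite{G}:
\begin{itemize}
\item[{\bf(A)}] if a member of $|F_1|$ or $|F_2|$ contains a line through a
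node of $X$, then it is smooth at all points of this line.
\end{itemize}

\paragraph{Divisor classes.}
\begin{proposition}\label{pic}
$\Cl X=\Pic V=\ZA F_1\oplus\ZA F_2$. The class $aF_1+bF_2$ is effective if and
only if $a,b\ge0$.
\end{proposition}
{\bf Proof.} Let $D$ be a divisor on $V$, and put $A=D-\delta^*D$. As $\delta$
fixes $R\sim2H$ pointwise, $A|_R\sim0$, so
$$
 A\cdot H\cdot F_i=0,\qquad A^2\cdot F_1+A^2\cdot F_2=A^2\cdot H=0 .
$$
The Hodge index theorem, on a resolution of a general member of $|F_i|$, gives
$A^2\cdot F_i\le0$. Hence $A^2\cdot F_1=0$, and by the same theorem
$A|_S\equiv0$ on each smooth fiber $S$. The divisor $(D+\delta^*D)|_S$ comes
from the plane, so $2D|_S\equiv kH|_S$ with $k\in\ZA$. Since $S$ contains a
line, $k$ is even. Then $D-\frac k2H$ is trivial on the smooth fibers. All
fibers are irreducible and reduced, so it is equivalent to a multiple of
$F_1$.

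If $D\sim aF_1+bF_2$ is effective, then $2b=D\cdot H\cdot F_1\ge0$, because $H$
and $F_1$ are nef on $V$. The same computation on $U$ gives $a\ge0$. This
proves the second claim, and also that $F_1$ and $F_2$ are independent. \eop

\section{Description of the untwisting involutions}

A linear system is {\it mobile} if it has no fixed components. We use the
following classical fact \cite[\S8.8.2]{D}. On a del Pezzo surface of degree 1,
the system $|-2K|$ defines a double cover. Its involution, the Bertini
involution, fixes $K$ and acts as $-1$ on $K^\perp$.

Let $V_\eta$ be the generic fiber of $\pi_V$. If the blow-up of $V_\eta$ at a
rational point is a del Pezzo surface, then its Bertini involution is defined
over $\CA(\PP^1)$ and gives an element of $\Bir X$. Let $B(X)\subset\Bir X$ be
the subgroup generated by these elements and their analogues for $U$.

\begin{proposition}\label{untwist}
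Let $\cD\subset|nH+mF_1|$, $n>0$, be a mobile system with $\nu=\mult_B\cD>n$
for some irreducible horizontal curve $B$. Then there is $\tau\in B(X)$ such
that $\tau^{-1}\cD\subset|n'H+m'F_1|$ with $n'<n$ and $m'\in\ZA$.
\end{proposition}
{\bf Proof.} Intersecting two general members of $\cD$ with a fiber gives
$2n^2\ge\nu^2(B\cdot F_1)$. So $B$ is a section, that is, a rational point of
$V_\eta$. Blow up this point, with exceptional curve $e$. The class $nH-\nu e$
is mobile on this surface, hence nef. Therefore
$$
 -K=H-e=\frac1\nu(nH-\nu e)+\Bigl(1-\frac n\nu\Bigr)H
$$
is positive on every curve other than $e$. Also $-K\cdot e=K^2=1$. So the
surface is del Pezzo of degree 1. Its Bertini involution $\tau$ sends
$H=2(H-e)+(2e-H)$ to $2(H-e)-(2e-H)=3H-4e$. Thus
$$
 2n'=(nH-\nu e)\cdot(3H-4e)=6n-4\nu<2n . \eqno\Box
$$

The cases $B=s_1$ and $B=s_2$ are included, so the nodes need no separate
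treatment.

\section{Statement of the main result}

We use the definitions of \cite{G}.

\begin{definition}
Let $W$ be a projective variety, nonsingular in codimension 1, and let $\cY$ be
a mobile system on $W$, with member $Y$. The adjunction threshold
$\alpha(W,\cY)$ is the least $\alpha\ge0$ such that, for all rational
$\beta>\alpha$, no positive multiple of $Y+\beta K_W$ is linearly equivalent to
an effective divisor. If it exists, $(W,\cY)$ is called a test pair.
\end{definition}

\begin{definition}
$X$ is birationally rigid if, given a test pair $(W,\cY)$ and a birational map
$\chi:X\dashrightarrow W$, one can find $\chi'\in\Bir X$ with
$$
 \alpha\bigl(X,(\chi\circ\chi')^{-1}\cY\bigr)\le\alpha(W,\cY).
$$
\end{definition}

\begin{theorem}[Grinenko]\label{main}
Every double cone $X$ satisfying {\bf(A)} is birationally rigid. Moreover,
$\chi'$ can be chosen in $B(X)$.
\end{theorem}

\begin{corollary}\label{cor}
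(i) $X$ is not birational to a conic bundle; in particular, it is not rational.

\noindent(ii) $\Bir X$ is generated by $B(X)$ and $\Aut X$.
\end{corollary}

\noindent{\bf Remark.} The theorem and the corollary are due to Grinenko
\cite{G}, whose proof is the only earlier one known to us. That paper also
treats the relations in $\Bir X$, which we do not revisit. The general scheme,
there and here, is Pukhlikov's method for del Pezzo fibrations \cite{P1}.

That method does not exclude maximal singularities at points of $s_1\cup s_2$.
In \cite[\S\S4--5]{G} these are handled by a strengthened Noether--Fano
inequality, modified weights on the resolution graph, a division into cases
according to the position of the infinitely near centers, and a further bound
on the first two multiplicities. We replace all of this by Step 3 of
Section~\ref{centers}. The remaining ingredients are also shortened: the
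divisor class group needs no cohomology, and one computation covers all the
involutions. No statement of \cite{G} is used.

\section{Maximal singularities}\label{maxsing}

In Sections \ref{maxsing}--\ref{count}, $\cD\subset|nH+mF_1|$ is a mobile
system on $V$ with $n>0$ and $m\ge0$, and $D,D_1,D_2$ are general members. For
an exceptional prime divisor $T$ over $V$ with discrepancy $a(T)$, put
$$
 e(T)=\frac1n\ord_TD-a(T).
$$
We call $T$ a {\it maximal singularity} if $e(T)>0$.

\paragraph{Resolution of a maximal singularity.}
We recall the standard notation (see \cite{P2}). Starting from $V_0=V$, let
$V_i\to V_{i-1}$ be the blow-up of the center $B_i\subset V_{i-1}$ of $T$, with
exceptional divisor $E_i$. If $B_i$ is a curve, we first discard its singular
points. The process stops with $E_N=T$. For some $L$ with $0\le L\le N$, the
centers $B_1,\ldots,B_L$ are points and the others are curves.

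For a cycle $G$ on $V_j$ and $i>j$, let $\mu_i(G)$ be the multiplicity along
$B_i$ of the strict transform of $G$. Put $r_i=\ord_TE_i$ and
$\nu_i=\frac1n\mu_i(D)$. Both sequences are non-increasing. The formulas for
the pull-back of a divisor and of the canonical class under a blow-up give
\begin{gather}
 \ord_TG=\sum_{i>j}r_i\mu_i(G)\quad\mbox{for a divisor $G$ on $V_j$, $j<N$,}
 \label{ord}\\
 e(T)=\sum_{i\le N}r_i(\nu_i-1)-\sum_{i\le L}r_i. \label{nf}
\end{gather}
In particular, the center $B=B_1$ of a maximal singularity satisfies
\begin{equation}\label{big}
 \mult_B\cD>n.
\end{equation}

The theorem follows from the next estimate, which we prove in Sections
\ref{centers} and \ref{count}.

\begin{proposition}\label{key}
Let $T_1,\ldots,T_k$ be maximal singularities of $\cD$ whose centers lie in
distinct fibers $S_1,\ldots,S_k$. Put $\lambda_j=e(T_j)/\ord_{T_j}S_j$. Then
$\sum\lambda_j\le m/n$.
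\end{proposition}

\paragraph{Proof of Theorem \ref{main}.}
By Proposition \ref{pic}, a mobile system of class $aF_1+bF_2$ on $X$ has
threshold $\min(a,b)$, a non-negative integer. Choose $\chi'\in B(X)$ so that
the threshold $n$ of $\cD=(\chi\circ\chi')^{-1}\cY$ is as small as possible. We
must show that $n\le\alpha(W,\cY)$, so we may assume that $n>0$. Interchanging
the pencils if necessary, we have $\cD\subset|nH+mF_1|$ with $m\ge0$.

The system $\tau^{-1}\cD$ of Proposition \ref{untwist} would have threshold at
most $n'<n$. So $\cD$ has multiplicity at most $n$ along each horizontal
curve. By (\ref{big}), the center of every maximal singularity lies in a fiber.

Take a birational morphism $\varphi:\tilde V\to V$, with $\tilde V$ smooth and
projective, such that $\chi\circ\chi'$ induces a morphism $\tilde V\to W$. Let
$T$ run over the $\varphi$-exceptional prime divisors. Let $S_1,\ldots,S_k$ be
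the fibers that contain centers of maximal $T$ (possibly $k=0$), and let
$\lambda_j$ be the largest value of $e(T)/\ord_TS_j$ among the $T$ centered in
$S_j$. For the strict transform $\tilde D$ of $D$ we have
$$
 K_{\tilde V}+\frac1n\tilde D\sim_\QA
 \Bigl(\frac mn-\sum_j\lambda_j\Bigr)\varphi^*F_1+
 \Bigl(\sum_j\lambda_j\varphi^*S_j-\sum_Te(T)T\Bigr).
$$
The first summand is effective by Proposition \ref{key}, and the second by the
choice of the $\lambda_j$. Pushing forward to $W$, we see that a positive
multiple of $Y+nK_W$ is equivalent to an effective divisor. Hence
$\alpha(W,\cY)\ge n$. \eop

\section{Centers in the fibers}\label{centers}

We need inversion of adjunction in the following form
\cite[Theorem 5.50]{KM}. Let $G$ be a smooth divisor on a smooth variety $M$,
and let $\Omega$ be an effective $\QA$-divisor having no component in common
with $G$. Then $(M,G+\Omega)$ is log canonical at a point $P\in G$ if and only
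if $(G,\Omega|_G)$ is. When $G$ is a curve, this means that the local
intersection number $(G\cdot\Omega)_P$ is at most 1.

\begin{proposition}\label{point}
If the center $B$ of a maximal singularity $T$ lies in a fiber $S$, then $B$ is
a point outside $s_1\cup s_2$.
\end{proposition}
{\bf Proof.} Put $\Delta=\frac1nD|_S$. This is an effective $\QA$-divisor on
$S$, and $\Delta\sim_\QA H|_S$.

\medskip\noindent{\it Step 1. $S$ is smooth along $B$.}
Suppose that $P\in B$ is singular on $S$. The preimage $C\subset S$ of a
general line through $\pi(P)$ in the plane $\pi(S)$ is singular at $P$ and has
no component in $D$. So $2n=D\cdot C\ge2\mult_PD$, contrary to (\ref{big}).

\medskip\noindent{\it Step 2. Any curve $l$ that appears in $\Delta$ with
coefficient $c>1$ is a line through a singular point of $S$.}
Since $H\cdot\Delta=2$, the curve $l$ is a line. Suppose that $S$ is smooth
along $l$, and so along $l'=\delta(l)$. Then $l^2=l'^2=-1$ by adjunction, and
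$l+l'\sim H|_S$ gives $l\cdot l'=2$. The divisor $l+2l'$ has degree 3 on $l$ and
degree 0 on $l'$, so it is nef. Thus $3=(l+2l')\cdot\Delta\ge3c$, a
contradiction.

If $B$ were a curve, its coefficient in $\Delta$ would exceed 1 by (\ref{big}).
So Steps 1 and 2 show that $B$ is a point, which we call $P$.

\medskip\noindent{\it Step 3. $P\notin s_1\cup s_2$.}
Suppose otherwise. By Step 2 and condition {\bf(A)},
\begin{equation}\label{coef}
 \mbox{every curve through $P$ has coefficient at most 1 in $\Delta$.}
\end{equation}
The discrepancy of $T$ for the pair $(V,S+\frac1nD)$ is $-e(T)-\ord_TS<-1$. By
inversion of adjunction, $(S,\Delta)$ is not log canonical at $P$.

Let $\sigma:\tilde S\to S$ be the blow-up of $P$, with exceptional curve $e$.
The divisor $\tilde\Delta=\sigma^*\Delta-e$ is effective by (\ref{big}), and
$K_{\tilde S}+\tilde\Delta=\sigma^*(K_S+\Delta)$. Hence
$(\tilde S,\tilde\Delta)$ is not log canonical at some point $x\in e$.

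Now $P\notin R$, so the double cover $S\to\pi(S)$ is \'etale at $P$. Take the
line in $\pi(S)$ through $\pi(P)$ in the direction $x$, and let
$C\subset\tilde S$ be the strict transform of its preimage. Then $C$, which may
be reducible, is smooth at $x$, and $C\sim\sigma^*H-e$. By (\ref{deg}) this
class is nef.

Let $\Omega$ be obtained from $\tilde\Delta$ by deleting the components of $C$.
Then
$$
 (C\cdot\Omega)_x\le C\cdot\Omega\le C\cdot\tilde\Delta=(\sigma^*H-e)^2=1 .
$$
By inversion of adjunction, $(\tilde S,C+\Omega)$ is log canonical at $x$. But
$\tilde\Delta\le C+\Omega$ near $x$ by (\ref{coef}). This contradicts the
choice of $x$. \eop

\noindent{\bf Remark.} Step 1 is the argument of \cite[\S4]{G}. Restricting to
a fiber and inverting adjunction is Pukhlikov's linear method \cite{P3}.
Cheltsov, Park and Won \cite[Lemmas 3.1 and 3.2]{CPW} proved that, on a del
Pezzo surface of degree 2 with at most two nodes, effective anticanonical
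$\QA$-divisors are log canonical off the ramification curve. Steps 2 and 3 give
a short variant of their argument that allows any singularities away from the
lines through $P$. The new point is to apply this to $s_1$ and $s_2$.
Condition {\bf(A)} is used only in (\ref{coef}).

\section{Counting multiplicities}\label{count}

Write the effective 1-cycle $Z=\frac1{n^2}D_1\cdot D_2$ as the sum $Z^h+Z^v$ of
its horizontal and vertical parts. We have $H\cdot Z=4+4m/n$, and
\begin{equation}\label{hor}
 \mult_PZ^h\le F_1\cdot Z^h=2\quad\mbox{for every point $P$.}
\end{equation}
The next lemma is a form of the inequality of Pukhlikov \cite{P1} and Corti
\cite{C}. For completeness we prove it, by Pukhlikov's counting argument.

\begin{lemma}\label{four}
Let $T$ be a maximal singularity whose center is a point $P$ of a fiber $S$,
and let $\lambda=e(T)/\ord_TS$. Then $\mult_PZ\ge4+4\lambda$.
\end{lemma}
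{\bf Proof.} Use the resolution of Section \ref{maxsing}; here $L\ge1$. Let
$Z_i$ be $\frac1{n^2}$ times the intersection of the strict transforms of $D_1$
and $D_2$ on $V_i$. For $i\le L$, the cycle $Z_i$ is the sum of the strict
transform of $Z_{i-1}$ and an effective cycle $\Gamma_i$ in the plane $E_i$, of
degree $d_i$, say. Intersecting with $E_i$ gives
\begin{equation}\label{rec}
 \nu_i^2+d_i=\mu_i(Z)+\sum_{j<i}\mu_i(\Gamma_j).
\end{equation}
The multiplicity $\mu_i(\Gamma_j)$ is at most $d_j$, and it vanishes if
$\mu_i(E_j)=0$. So for $j<L$, formula (\ref{ord}) gives
$$
 \sum_{j<i\le L}r_i\mu_i(\Gamma_j)\le d_j\ord_TE_j=r_jd_j .
$$
Multiply (\ref{rec}) by $r_i$ and add over $i\le L$. The terms $r_jd_j$ with
$j<L$ cancel, leaving
$$
 \sum_{i\le L}r_i\mu_i(Z)\ge\sum_{i\le L}r_i\nu_i^2+r_Ld_L .
$$
If $L<N$, then $d_L$ is at least the coefficient of the curve $B_{L+1}$ in
$Z_L$. By Noether's formula for the intersection multiplicity at the generic
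point of $B_{L+1}$, this coefficient is at least $\sum_{i>L}\nu_i^2$. Now use
$r_L\ge r_i$ for $i>L$, the inequality $\nu^2\ge4(\nu-1)$, and (\ref{nf}):
$$
 \sum_{i\le L}r_i\mu_i(Z)\ge\sum_{i\le N}r_i\nu_i^2
 \ge4\sum_{i\le L}r_i+4e(T).
$$
By (\ref{ord}), $e(T)\ge\lambda\sum_{i\le L}r_i\mu_i(S)$. Hence for some
$i\le L$
$$
 \mu_i(Z)\ge4+4\lambda\mu_i(S).
$$
If $\mu_i(S)=0$, then $\mu_i(Z)=\mu_i(Z^h)\le2$ by (\ref{hor}), which is
impossible. So $\mu_i(S)\ge1$, and $\mult_PZ\ge\mu_i(Z)\ge4+4\lambda$. \eop

\paragraph{Proof of Proposition \ref{key}.}
We may assume that $k\ge1$. By Proposition \ref{point}, the center of $T_j$ is
a point $P_j\notin s_1\cup s_2$. These points lie in distinct fibers, so
(\ref{deg}) gives
$$
 \sum_j\mult_{P_j}Z^v\le H\cdot Z^v,\qquad \mult_{P_1}Z^h\le H\cdot Z^h .
$$
For $j\ge2$ we bound $\mult_{P_j}Z^h$ by (\ref{hor}). Lemma \ref{four} now
yields
$$
 4k+4\sum_j\lambda_j\le\sum_j\mult_{P_j}Z\le H\cdot Z+2(k-1)
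 =2k+2+\frac{4m}n .
$$
Thus $\sum\lambda_j\le m/n$. This completes the proof of Theorem
\ref{main}. \eop

\section{Proof of Corollary \ref{cor}}

{\it(i)} Let $W$ be a smooth projective model of a conic bundle birational to
$X$, and let $\cY$ be the pull-back of a very ample system on the base surface.
Intersecting with a general conic shows that $\alpha(W,\cY)=0$. By the theorem,
some birational map takes $\cY$ to a system of class $aF_1$ or $aF_2$. Such a
system is composed with a pencil, whereas $\cY$ maps $W$ onto a surface. This
is a contradiction. Since $\PP^2\times\PP^1$ is a conic bundle, $X$ is not
rational.

\medskip\noindent{\it(ii)} Let $\chi\in\Bir X$. Apply the theorem to
$\cY=\pi^*|{\cal O}_Q(1)|$, whose threshold is 1. We obtain
$\psi=\chi\circ\chi'$, with $\chi'\in B(X)$, such that up to interchanging the
pencils $\psi^{-1}\cY\subset|nH+mF_1|$ with $n\le1$. On each fiber of $\pi_V$,
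the sections of $nH+mF_1$ come from the plane. So the map $\pi\circ\psi$
defined by $\psi^{-1}\cY$ is $\delta$-invariant. Therefore $\psi$ commutes with
$\delta$ and descends to some $g\in\Bir Q$.

The surface $R\simeq R_Q$ has ample canonical class, so it is not ruled and
$\psi$ cannot contract it. It is the only surface fixed pointwise by $\delta$,
so $g$ maps $R_Q$ birationally to itself. The pair $(Q,R_Q)$ is canonical, and
hence $g$ preserves the system $|K_Q+R_Q|=|{\cal O}_Q(1)|$. Thus $g$ is
biregular. So is $\psi$, because $X$ is the normalization of $Q$ in
$\CA(X)$. \eop

\end{document}
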